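\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\mathcal{G}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ejemplo}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rems}[teo]{Remarks}

\title[Lattices in LCS Lie groups with abelian nilradical]{Lattices in locally conformal symplectic Lie groups with abelian nilradical}
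\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the solvable Lie groups with abelian nilradical that have both a left invariant locally conformal symplectic structure and a non-resonant lattice. In a completely solvable group every lattice is non-resonant. There are four infinite series and five exceptional types, and all of them occur. The exceptional solvmanifolds have dimension $8$ or $14$ and come from units in cubic and quintic fields.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which solvable Lie groups with abelian nilradical give rise to solvmanifolds with an invariant locally conformal symplectic structure. The dimension of the group and the codimension of the nilradical are arbitrary. We impose a non-resonance condition on the lattice, which is automatic for completely solvable groups.

A \emph{locally conformal symplectic} (LCS) structure on a manifold of dimension at least $4$ consists of a non-degenerate $2$-form $\omega$ and a closed $1$-form $\theta$, the \emph{Lee form}, such that $d\omega=\theta\wedge\omega$ (see \cite{V}). Locally conformal K\"ahler (LCK) metrics provide examples. The structure is \emph{exact} if $\omega=d\eta-\theta\wedge\eta$ for some $1$-form $\eta$. Exact structures are abundant on closed manifolds \cite{EM}, and on unimodular Lie algebras they are described by contact Lie algebras \cite{BM}. Much less is known about non-exact invariant structures. It is easy to write them down on Lie algebras, and the difficulty is to decide when the group has a lattice.

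Andrada and Origlia \cite{AO} considered this question for almost abelian groups. They showed that LCK examples with lattices exist only in dimension $4$, and they found one LCS group with lattices in each higher even dimension. Further constructions appear in \cite{ABP,Or}. In the LCK setting, the Oeljeklaus--Toma manifolds \cite{OT} are solvmanifolds with abelian nilradical \cite{Kas}. Deaconu and Vuletescu \cite{DV} proved that they are LCK only when the number field has one complex place. Kanda \cite{Kan} showed that they account for the non-Vaisman LCK groups $\R^k\ltimes\R^m$ with lattices when $k\leq 2$, and for any $k$ under a condition on the complex structure. From these works we take the idea that a lattice forces arithmetic constraints on the multiplicative relations among the eigenvalues of the monodromy. In the LCS setting there is no positivity to control the moduli of the eigenvalues, and we use a combinatorial argument instead.

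The paper is organized as follows. Section 2 describes the Galois action which a lattice induces on the weights of the nilradical $\n$. In Section 3 we show that, apart from one series of contact type, an LCS structure groups the weights into pairs with sum $-\theta$ and leaves a remainder which satisfies an independence condition.

In Section 4 we classify the Galois invariant systems of weights with this property (Theorem \ref{regular}, Proposition \ref{irregular} and Table \ref{tabla}). Each conjugate of the Lee form gives a partial matching of the weights. The main point is that any three of these matchings form a graph with very few possible shapes.

Section 5 contains the main results. The groups fall into four infinite series and five exceptional types (Theorem \ref{main}), and each type contains completely solvable groups with lattices (Theorem \ref{exist}). As a consequence, outside dimensions $8$ and $14$, either $\omega$ has rank $2$ on $\n$ or the periods of $\theta$ are logarithms of units of one real quadratic field (Corollary \ref{periods}). We do not treat non-abelian nilradicals or resonant lattices, and the list does not remain valid for the latter.

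\section{Preliminaries}

\subsection{Invariant LCS structures}

An LCS structure on a Lie algebra $\g$, with $\dim\g\geq4$, is given by a non-degenerate $\omega\in\bigwedge^2\g^*$ and a closed $\theta\in\g^*$ with $d_\theta\omega=0$, where $d_\theta=d-\theta\wedge\cdot\,$. \emph{We always assume $\theta\neq0$.} If $G$ is the simply connected group of $\g$ and $\Gamma\subset G$ is a lattice, then the structure descends to $\Gamma\backslash G$. An LCS structure is of the \emph{first kind} if some vector field $X$ satisfies $\mathrm{L}_X\omega=0$ and $\theta(X)\neq0$, and of the \emph{second kind} otherwise. Structures of the first kind are exact \cite{V}.

\subsection{Solvable Lie groups with abelian nilradical}

Let $\g$ be solvable with abelian nilradical $\n$. We put $\fa=\g/\n$, $k=\dim\fa$ and $m=\dim\n$. The abelian Lie algebra $\fa$ acts on $\n$ by a representation $\rho$. Let $E\subset\fa^*_\C$ be the multiset of its $m$ generalized weights. Since $\n$ contains every $\ad$-nilpotent element, $E$ spans $\fa^*_\C$. If $\g$ is unimodular, as it is when $G$ has a lattice, then $E$ has sum zero.

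Let $\n^0\subset\n$ be the generalized weight space of $0$, and let $\h$ be the generalized kernel of $\ad_x$ for a generic $x\in\g$. Then $\h$ is a subalgebra which maps onto $\fa$, and $[\h,\h]\subset\h\cap\n=\n^0$. Hence
\begin{equation}\label{split}
\g\cong\fa\ltimes_\rho\n\qquad\text{whenever }[\h,\h]=0,\text{ in particular if }0\notin E.
\end{equation}

Let $\Gamma$ be a lattice in $G$ and let $N\cong\n$ be the nilradical of $G$. By a theorem of Mostow \cite{Mo}, $\Lambda=\Gamma\cap N$ is a lattice in $N$, and $U=\Gamma/\Lambda$ is a lattice in $G/N\cong\fa$. We call $\Gamma$ \emph{non-resonant} if no non-zero integer combination $\mu$ of the weights satisfies $e^{\mu}=1$ on $U$. This always holds when $G$ is completely solvable, since then $\mu$ is real. It also holds under the usual Mostow condition that $\Ad(\Gamma)$ and $\Ad(G)$ have the same Zariski closure, since $e^\mu$ is an algebraic character of that closure.

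\begin{lema}\label{galois}
Suppose that $G$ has a non-resonant lattice, and let $M$ be the $\Q$-span of $E$. Then $\dim_\Q M\geq k$, and there is a finite group $\Gal$ which acts linearly on $M$, preserves $E$ and fixes no non-zero vector.
\end{lema}

\begin{proof}
The inequality holds because $E$ spans $\fa_\C^*$. The commuting automorphisms $e^{\rho(u)}$, $u\in U$, preserve $\Lambda$. Their eigenvalues are therefore units in a Galois number field, whose Galois group $\Gal$ permutes the characters $e^\lambda|_U$, $\lambda\in E$, with their multiplicities. By non-resonance, the group generated by these characters is isomorphic to the $\Z$-span of $E$. This defines the action. If an integer combination $\mu$ is fixed, then $e^\mu$ takes values in $\{\pm1\}$ on $U$, so that $2\mu=0$.
\end{proof}

\section{LCS Lie algebras with abelian nilradical}

In this section $\g$ is unimodular and solvable, with abelian nilradical, and $(\omega,\theta)$ is an LCS structure on $\g$. There are two cases.

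\subsection{The Lee form does not vanish on $\n$}

Choose $z\in\n$ with $\theta(z)=1$. For $u,v\in\n\cap\ker\theta$ we have $0=d\omega(z,u,v)=\omega(u,v)$. Thus $m-1\leq (m+k)/2$, that is, $m\leq k+2$. Since $\theta$ vanishes on $[\g,\n]$, zero is a weight. The non-zero weights span $\fa^*_\C$ and have sum zero, so there are at least $k+1$ of them. Therefore
\begin{equation}\label{typeC}
E=\{\alpha_1,\dots,\alpha_{k+1},0\},
\end{equation}
where the only linear relation among the $\alpha_i$ is $\sum\alpha_i=0$. The form $\theta$ is non-zero on the line $\n^0$ and vanishes on $[\h,\h]$. By \eqref{split} we get $\g\cong\fa\ltimes\n$. We say that such a Lie algebra is of \emph{type} $\ty C(k)$. As $\n^0$ is central, the structure is of the first kind.

Conversely, let $\g$ be of type $\ty C(k)$, and let $e^1,\dots,e^{k+1},\theta$ be dual to a basis of weight vectors, with $\theta$ real. Take a real form $b=\sum b_ie^i$ with all $b_i\neq0$. Then $d_\theta b=-\sum b_i(\alpha_i+\theta)\wedge e^i$ is non-degenerate. This proves:

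\begin{prop}\label{contact}
The Lie algebra $\g$ has an LCS structure with $\theta|_\n\neq0$ if and only if it is of type $\ty C(k)$. Every such structure is of the first kind.
\end{prop}

\subsection{The Lee form vanishes on $\n$}

Put $\tau=-\theta\in\fa^*$. For $x,y\in\g$ and $u,v\in\n$, the equation $d\omega=\theta\wedge\omega$ gives
\begin{gather}
\omega([x,u],v)+\omega(u,[x,v])=\tau(x)\,\omega(u,v),\label{eq1}\\
\omega([x,v]-\tau(x)v,\,y)-\omega([y,v]-\tau(y)v,\,x)=\omega([x,y],v).\label{eq2}
\end{gather}
Let $2j$ be the rank of $\omega|_\n$ and let $\n_0$ be its kernel. By \eqref{eq1}, $\n_0$ is $\rho$-invariant. We denote by $E_0$ the multiset of its weights.

\begin{prop}\label{pairs}
We have $j\geq1$ and $|E_0|\leq k$, and $E$ is the union of $E_0$ and of $j$ pairs with sum $\tau$. Moreover, the forms $\lambda-\tau$, where $\lambda$ runs over the distinct elements of $E_0$ other than $\tau$, are linearly independent over $\C$.
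\end{prop}

\begin{proof}
The space $\n_0$ lies in the $\omega$-orthogonal of $\n$, which has dimension $k$. Also $m\geq k+1$, because $E$ spans $\fa^*_\C$ and has sum zero. Thus $j\geq1$. By \eqref{eq1}, the symplectic form of $(\n/\n_0)_\C$ pairs the generalized weight spaces of $\lambda$ and $\tau-\lambda$, and this gives the pairs.

Let $v\in(\n_0)_\C$ be an eigenvector of weight $\lambda\neq\tau$. The right-hand side of \eqref{eq2} vanishes, so $(\lambda-\tau)\wedge\omega(v,\cdot)=0$. Hence $\omega(v,\cdot)$ is a non-zero multiple of $\lambda-\tau$. Eigenvectors of distinct weights are independent, and $\omega$ is non-degenerate, so the last claim follows.
\end{proof}

In the opposite direction we have the following construction.

\begin{lema}\label{converse}
Let $\g=\fa\ltimes_\rho(\n_0\oplus\n_1)$, with both summands invariant, and let $0\neq\tau\in\fa^*$. Suppose that there are a non-degenerate complex $2$-form $\Omega$ on $\n_1$ satisfying \eqref{eq1}, and a complex $1$-form $b$ on $\n_0$ such that $(x,v)\mapsto b(\rho(x)v-\tau(x)v)$ is a non-degenerate pairing of $\fa_\C$ and $(\n_0)_\C$. Then $\g$ has an LCS structure with Lee form $\theta=-\tau$.
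\end{lema}

\begin{proof}
The conditions on $\Omega$ and $b$ are real linear equations together with the non-vanishing of two determinants. So $\Omega$ and $b$ can be chosen real. Extend them by zero. Then $d_\theta\Omega=0$ by \eqref{eq1}, and $\omega=\Omega+d_\theta b$ is non-degenerate.
\end{proof}

\section{Galois invariant systems of weights}

\subsection{Paired systems}

Throughout this section $M$ is a finite dimensional $\Q$-vector space, and $\Gal$ is a finite group acting on $M$ without non-zero fixed vectors. Thus \emph{every finite invariant multiset has sum zero}.

A \emph{paired system} consists of a finite invariant multiset $E$ which spans $M$, a vector $\tau\neq0$, and a decomposition of $E$ into $j\geq1$ pairs with sum $\tau$ and a remainder $E_0$. In this section $k$ denotes $|E_0|$. We have
\begin{equation}\label{sum}
\sum_{x\in E_0}x=-j\tau.
\end{equation}
Let $S$ be the set of distinct elements of $E_0$ other than $\tau$. The system is \emph{weakly regular} if the vectors $x-\tau$, $x\in S$, are linearly independent. It is \emph{regular} if the $k$ elements of $E_0$ are linearly independent. In that case
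\begin{equation}\label{shift}
\text{the vectors }x-c\tau,\ x\in E_0,\text{ are linearly independent for every }c\geq0.
\end{equation}
Indeed, $\sum a_x(x-c\tau)=0$ and \eqref{sum} give $a_x=-\frac cj\sum_y a_y$ for all $x$, which forces $a_x=0$. So regular systems are weakly regular.

\begin{lema}\label{repeated}
In a weakly regular system $S$ is linearly independent, and $\tau$ is a combination of all the elements of $S$ with negative coefficients. If $E$ has a repeated element, then every element of $S$ is repeated in $E_0$.
\end{lema}

\begin{proof}
The expression for $\tau$ comes from \eqref{sum}. Since $\sum_{E_0}(x-\tau)=-(j+k)\tau$, the sets $S$ and $S-\tau$ have the same span, so $S$ is independent. In particular,
\begin{equation}\label{all}
\text{a non-empty subset of }S\text{ whose sum lies in }\Q\tau\text{ is equal to }S.
\end{equation}
For $i=1,2$, let $F_i$ be the set of elements of multiplicity at least $i$ in $E$, and let $D_i=\{\lambda\in F_i:\tau-\lambda\notin F_i\}$. An element of $D_i$ belongs to $E_0$, and an element of $D_1\cap D_2$ is repeated in $E_0$. The set $F_i$ has sum zero, and $F_i\setminus D_i$ is symmetric about $\tau/2$. Hence $D_i$ has sum $-|F_i\setminus D_i|\,\tau/2$. If $F_i\neq\emptyset$, this rules out $D_i\subset\{\tau\}$, and then \eqref{all} gives $S\subset D_i$.
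\end{proof}

Let $\Theta$ be the orbit of $\tau$. It has sum zero, so $|\Theta|\geq2$. It lies on a sphere of an invariant inner product, so no three of its points are collinear. We call the elements of $\Theta$ \emph{colors}. For each color $\sigma$ we transport the given decomposition by an element of $\Gal$ taking $\tau$ to $\sigma$. This gives $j$ disjoint pairs with sum $\sigma$, the \emph{edges} of color $\sigma$, and a remainder $E_0^\sigma$.

In a regular system $E$ is a set, by Lemma \ref{repeated}, and no two elements of $E_0$ have sum $\tau$. The edges of color $\sigma$ are then all the pairs of distinct points of $E$ with sum $\sigma$, and $\Gal$ permutes the edges. Moreover, every point lies on an edge of some color, since its orbit has sum zero and so is not contained in $E_0$.

\begin{lema}\label{paths}
Let $\sigma\neq\tau$ be a color and put $\delta=\tau-\sigma$. The edges of colors $\tau$ and $\sigma$ split $E$ into paths of the following kinds, where $t\geq0$:
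\begin{enumerate}
\item[(a)] $x,\ \sigma-x,\ x+\delta,\ \sigma-x-\delta,\ \dots,\ x+t\delta$, with $x\in E_0$ and $x+t\delta\in E_0^\sigma$;
\item[(b)] $x,\ \sigma-x,\ \dots,\ x+t\delta,\ y$, with $x,y\in E_0$ and $x+y=(t+1)\sigma-t\tau$;
\item[(c)] as in {\rm(b)}, with $\tau$ and $\sigma$ exchanged.
\end{enumerate}
There are as many paths of kind {\rm(b)} as of kind {\rm(c)}.
\end{lema}

\begin{proof}
Each element is on at most one edge of each color. Two consecutive edges produce a translation by $\pm\delta$, so there are no cycles. The last claim follows from $|E_0|=|E_0^\sigma|$.
\end{proof}

We will show that the regular systems are those in Table \ref{tabla}. If $j=1$ the system is of type $\ty A(k)$. \emph{In \S\ref{two} and \S\ref{three} we consider a regular system with $j\geq2$.}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|c|c|}\hline
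Type & Elements of $E$ & $\tau$ & $E_0$ & $k$ & $j$\\ \hline
$\ty A(k)$ & $\alpha_1,\dots,\alpha_{k+2}$ & $\alpha_{k+1}+\alpha_{k+2}$ & $\alpha_1,\dots,\alpha_k$ & $k$ & $1$\\ \hline
$\ty Q(k,t)$ & $\alpha_i+(2r-t)\tau\quad(i\leq k,\ 0\leq r\leq t)$ & $\tau$ & $\alpha_i-t\tau$ & $k$ & $kt$\\
$kt\geq2$ & $-\alpha_i+(2r-t+1)\tau\quad(i\leq k,\ 0\leq r<t)$ & & & &\\ \hline
$\ty R(t)$ & $\pm\beta+(2r-t-\frac12)\tau\quad(0\leq r\leq t)$ & $\tau$ & $\pm\beta-(t+\frac12)\tau$ & $2$ & $2t+1$\\
$t\geq1$ & $\pm\beta'-(2r-t-\frac12)\tau\quad(0\leq r\leq t)$ & & & &\\ \hline
$\ty P$ & $\alpha_i\pm\beta\quad(i\leq3)$ & $-\alpha_1$ & $\alpha_1\pm\beta$ & $2$ & $2$\\ \hline
$\ty S$ & $2\alpha_i,\ -\alpha_i\quad(i\leq3)$ & $\alpha_1$ & $2\alpha_2,\ 2\alpha_3$ & $2$ & $2$\\ \hline
$\ty H$ & $2\alpha_i,\ -\alpha_i,\ \alpha_i-2\alpha_l\quad(i,l\leq3,\ i\neq l)$ & $\alpha_1$ & $\alpha_i-2\alpha_1\ (i>1)$ & $2$ & $5$\\ \hline
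$\ty L$ & $\alpha_i+\alpha_l\quad(i<l\leq5)$ & $-\alpha_1$ & $\alpha_1+\alpha_l\ (l>1)$ & $4$ & $3$\\ \hline
\end{tabular}
\medskip
\caption{Regular systems. In each row the $\alpha_i$ have sum zero.}\label{tabla}
\end{table}

\subsection{Two colors}\label{two}

\begin{lema}\label{quadratic}
If $|\Theta|=2$, then the system is of type $\ty Q(k,t)$ or $\ty R(t)$.
\end{lema}

\begin{proof}
We apply Lemma \ref{paths} with $\sigma=-\tau$ and $\delta=2\tau$. Suppose that there is a path of kind (b). Its ends have sum $-(2t+1)\tau$, so $k=2$ and $j=2t+1$ by \eqref{all} and \eqref{sum}. The only other path is of kind (c), and its ends have sum $j\tau$. Writing the four ends as $\pm\beta-(t+\frac12)\tau$ and $\pm\beta'+(t+\frac12)\tau$, we obtain type $\ty R(t)$. Note that $\beta,\beta'\notin\Q\tau$.

Otherwise there are $k$ paths of kind (a). Write their ends as $\alpha_i-t_i\tau\in E_0$ and $\alpha_i+t_i\tau\in E_0^\sigma$. Then $j=\sum t_i$, so $\sum\alpha_i=0$. The $\alpha_i$ are distinct modulo $\tau$, and each element of $\Gal$ preserves or exchanges $E_0$ and $E_0^\sigma$. Hence $\Gal$ permutes the $\alpha_i$ and preserves the numbers $t_i$. Each orbit has sum zero, so by \eqref{all} there is only one. Thus all the $t_i$ are equal, and we obtain type $\ty Q(k,t)$.
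\end{proof}

\subsection{Three or more colors}\label{three}

We now assume $|\Theta|\geq3$, and we begin with the planar case.

\begin{lema}\label{plane}
If $k=\dim M=2$, then the system is of type $\ty S$ or $\ty H$.
\end{lema}

\begin{proof}
A finite subgroup of $GL(2,\Q)$ without non-zero fixed vectors contains $-1$ or an element of order $3$. In the first case $-\tau$ is a color and $E_0^{-\tau}=-E_0$. By Lemma \ref{paths} and \eqref{sum}, $E$ then lies on two lines parallel to $\tau$. The same holds for a color different from $\pm\tau$. So $|E|\leq4$, which contradicts $j\geq2$.

Let $g$ have order $3$, and put $\alpha_1=\tau$, $\alpha_2=g\tau$, $\alpha_3=g^2\tau$, $\delta=\alpha_1-\alpha_2$ and $E_0=\{x,y\}$. Since $x+y=-j\tau$, the colors $\alpha_1,\alpha_2$ give two paths of kind (a). Their other ends $x+t\delta$ and $y+u\delta$ form $gE_0$. If $gx=x+t\delta$, then $(g-1)(x+t\tau)=0$ and $x\in\Q\tau$, which contradicts \eqref{all}. So $gy=x+t\delta$ and $gx=y+u\delta$. The unique solution is
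\[x=t\alpha_2+u\alpha_3,\qquad y=u\alpha_2+t\alpha_3.\]
We may assume $t>u$, and we have $t+u=j\geq2$.

Let $\ell$ be the linear form with $\ell(\alpha_1)=\ell(\alpha_2)=-1$. Its values on $E$ are
\[2u-t,\qquad 2t-u,\qquad t-2u-1,\qquad u-2t-1,\]
where the last one is omitted if $u=0$. On the points $g(x+i\delta)$, $0\leq i\leq t$, it takes $t+1$ values in a progression with difference $3$. Thus $(t,u)$ is $(2,0)$, $(2,1)$, $(3,1)$ or $(3,2)$. For $(2,1)$ the values are $0,3,-1,-4$, and for $(3,1)$ they are $-1,5,0,-6$, so there is no such progression. Writing out the two paths, we find type $\ty S$ for $(2,0)$ and type $\ty H$ for $(3,2)$.
\end{proof}

\subsubsection{The graph of a triple}

Fix three distinct colors $\tau_1,\tau_2,\tau_3$. We may assume $\tau_1=\tau$. Their differences span a plane $D$. We consider the graph on $E$ formed by the $3j$ edges of these colors.

The two sides $C_+$ and $C_-$ of a bipartite component $C$ lie in cosets $z+D$ and $\tau-z+D$. Isolated points count as bipartite components. A non-bipartite component lies in $\tau/2+D$. For a component $C$ let $n_i=|C\cap E_0^{\tau_i}|$, so that $C$ has $(|C|-n_i)/2$ edges of color $\tau_i$. Put $e_i(C)=n_i-1$ if $C$ is bipartite, and $e_i(C)=n_i$ otherwise. If $c$ is the number of bipartite components, then for each $i$
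\begin{equation}\label{cost}
k-c=\sum_Ce_i(C)\leq\sum_C\max(e_i(C),0)\leq2.
\end{equation}
To see the last inequality, note that the $k$ vectors $x-\tau_i/2$, $x\in E_0^{\tau_i}$, are independent by \eqref{shift}. Modulo $D$, those from one bipartite component agree up to sign, and those from a non-bipartite component vanish. This produces $\sum_C\max(e_i(C),0)$ independent vectors in $D$.

\begin{lema}\label{components}
Up to the order of the colors, the components are among the following:
\[
\begin{array}{c|cccccc|ccc}
&\multicolumn{6}{c|}{\text{bipartite}}&\multicolumn{3}{c}{\text{non-bipartite}}\\ \hline
n_1n_2n_3&111&022&113&222&133&333&111&022&222\\
|C|&1&2&3&4,\,6&5,\,7&\text{odd}&3&4&\text{even}
\end{array}
\]
Put $\alpha_i=\frac12(\tau_1+\tau_2+\tau_3)-\tau_i$. A non-bipartite component with $3$ points is the triangle $\{\alpha_1,\alpha_2,\alpha_3\}$, and a bipartite component with $6$ points is a hexagon $\{\alpha_i\pm\beta\}$. They meet $E_0$ in $\alpha_1$ and in $\alpha_1\pm\beta$, respectively.
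\end{lema}

\begin{proof}
The $n_i$ have the parity of $|C|$. The colors $\tau_a,\tau_b$ split $C$ into $(n_a+n_b)/2>0$ paths. Together with \eqref{cost}, this gives the list of triples.

Each such path is a union of at most two progressions with difference $\tau_a-\tau_b$, one on each side if $C$ is bipartite. Progressions in different directions have at most one common point. So each side of a bipartite component has at most $(n_1+n_2)(n_1+n_3)/4$ points, and a non-bipartite component has at most $(n_1+n_2)(n_1+n_3)$ points. In the bipartite case $222$, a side with four points would be a parallelogram with sides $\tau_1-\tau_2$ and $\tau_1-\tau_3$. This cannot be covered by two lines parallel to $\tau_2-\tau_3$, so $|C|\leq6$. The remaining restrictions on $|C|$ follow from parity and connectedness.

The points of a triangle are determined by their three pairwise sums. A bipartite component with $6$ points has $6$ edges, so it contains a cycle. The alternating sum of the colors along an even cycle is zero, and the $\tau_i$ are affinely independent. Hence the cycle has length $6$, with colors $1,2,3,1,2,3$. Solving for its vertices gives $\alpha_i\pm\beta$.
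\end{proof}

Let $\Rel$ be the space of affine relations on $E$, that is, of functions $r\colon E\to\Q$ with $\sum r(\lambda)=0$ and $\sum r(\lambda)\lambda=0$. It has dimension $|E|-1-\dim M$. The difference of two edges of the same color belongs to $\Rel$. Since $j\geq2$, every point of $E$ is in the support of some relation. When $j=2$ we write $r_\sigma$ for the relation of color $\sigma$, which is defined up to sign.

\subsubsection{A triple with $c\geq k-1$}

\begin{lema}\label{slack}
If $c\geq k-1$ for some triple, then $k=2$ and the system is of type $\ty P$.
\end{lema}

\begin{proof}
By \eqref{cost}, the numbers $e_1(C)+e_2(C)+e_3(C)$ have sum at most $3$. By Lemma \ref{components} they are non-negative, and whenever one of them is at most $3$ it equals the number of edges of $C$, unless $C$ is a hexagon. There are $3j\geq6$ edges. So the graph consists of a hexagon $\Pi=\{\alpha_i\pm\beta\}$ and isolated points, and $j=2$. If $E=\Pi$, then $\sum\alpha_i=0$ and we have type $\ty P$.

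Suppose that $E\neq\Pi$. We have $\dim\Rel\leq3$. The relations $r_{\tau_i}$ span a plane, and some relation is not supported on $\Pi$. Hence $\dim\Rel=3$ and $\dim M=k$, and $\Pi$ is the vertex set of a non-degenerate triangular prism. The set $E\setminus\Pi\subset E_0$ is not invariant, so there is $g\in\Gal$ with $g\Pi\neq\Pi$. The planes of relations of $\Pi$ and $g\Pi$ span $\Rel$, and therefore $E=\Pi\cup g\Pi$. They meet in a line. A relation of a prism which omits a vertex comes from a quadrilateral face, so the two prisms have such a face $F$ in common.

After a translation we can write $F=\{\pm a\pm b\}$ and $\Pi=F\cup\{p\pm a\}$. Then $g\Pi$ is $F\cup\{q\pm a\}$ or $F\cup\{q\pm b\}$. If $|E|=8$, the first option is impossible, because $E\setminus F$ is the remainder of a color and must be independent. Three configurations are left, and in each one we find a subset preserved by all affine symmetries of $E$.
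\begin{itemize}
\item $|E|=8$ and $E=F\cup\{p\pm a,\,q\pm b\}$, with $a,b,p,q$ independent. Then $F$ is the set of points which lie on three parallelograms in $E$.
\item $|E|=7$ and $E\setminus F$ consists of three collinear points. The middle one is the only point of $E$ which is not a vertex of $\conv E$.
\item $E$ consists of seven vertices of a parallelepiped. Exactly one of them lies on three quadrilateral facets of $\conv E$.
\end{itemize}
In each case we have an invariant subset contained in a proper face of $\conv E$. Its barycenter is $0$. This is a contradiction, since $0$ is the barycenter of $E$ and so is an interior point.
\end{proof}

\subsubsection{All triples have $c=k-2$}

\begin{lema}\label{tight}
If $c=k-2$ for every triple, then $\dim M=k$, and either $k=2$ or the system is of type $\ty L$.
\end{lema}

\begin{proof}
Fix a triple, and consider the functions $f\colon E\to\Q$ such that the sum of the values of $f$ on an edge of the graph depends only on its color. Such a function is determined by the three sums and by one value on each bipartite component. So these functions form a space of dimension at most $k+1$. It contains the affine functions, which form a space of dimension $\dim M+1\geq k+1$. Hence $\dim M=k$, and $\Rel$ is spanned by the differences of edges of equal color in the triple. In particular there are no isolated points. As the triple is arbitrary, each point lies in at most two of the sets $E_0^\sigma$, so that
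\begin{equation}\label{count}
|\Theta|\,k\leq2(k+2j).
\end{equation}

Assume $k\geq3$. Equality holds in \eqref{cost}, so all $e_i(C)\geq0$ and $\sum_Ce_i(C)=2$. A hexagon cannot occur together with a triangle or with another hexagon, because $E_0$ would be dependent by Lemma \ref{components}. The same lemma now leaves the following possibilities. Either the components have sizes $3+3+3$, $4+4$, $5+3$ or $4+3$, and then $j=2$, or
\begin{enumerate}
\item[(I)] $k=3$ and the graph is connected and bipartite;
\item[(II)] $k=4$, $j=3$, and there are two bipartite components, of sizes $7$ and $3$;
\item[(III)] $k=4$, $j=3$, and there are two bipartite components, of sizes $6$ and $4$.
\end{enumerate}

\smallskip
\emph{Step 1: if $j=2$, then $|\Theta|=3$.} Otherwise \eqref{count} gives $|\Theta|=4$ and $k\in\{3,4\}$. Any three of the four relations $r_\sigma$ form a basis of $\Rel$, and $\Gal$ permutes the four transitively up to sign. So we can choose their signs in such a way that $\sum r_\sigma=0$. Each point then lies in the support of two or four of them.

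Let $k=3$. Exactly one of the seven points lies in four supports. It is fixed by $\Gal$, so it is $0$. Hence $\Theta\subset E$, and the two remaining points are opposite, say $\pm u$. Each of $\pm u$ lies on two of the four edges that avoid $0$, and $\{u,-u\}$ is not an edge. So every color has the form $\sigma'\pm u$ with $\sigma'\in\Theta$. It follows that $\Theta=\{\sigma,\sigma+u,\sigma',\sigma'+u\}$. Since $\Theta$ has sum zero, we get $\dim M\leq2$, a contradiction.

Let $k=4$. Every point lies in exactly two supports. Any two supports meet, since the sets $E_0^\sigma$ are independent. So each support meets the other three in $2$, $1$ and $1$ points. The union $F$ of the intersections with two points is an invariant set of four points. Therefore the function equal to $1$ on $F$ and to $-1$ on $E\setminus F$ belongs to $\Rel$. Now let $\{p,p'\}$ be one of these intersections. It cannot be an edge of two colors, so every $r_\sigma$ satisfies $r_\sigma(p)=-r_\sigma(p')$. The same holds for every element of $\Rel$, a contradiction.

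\smallskip
\emph{Step 2: there is a color outside $\tau+D$.} Otherwise $D$ is the span of $\Theta$. The space $M/D$ has dimension $c$, and it is spanned by the classes $\pm z_C$ of the sides of the bipartite components. So the $z_C$ are independent. As $E$ has sum zero, the two sides of each bipartite component have the same size. These components are thus of the form $222$, and $\Gal$ permutes them.

One of them, say $C$, is preserved by a subgroup which fixes no non-zero vector of $D$. Indeed, we can take $\Gal$ itself unless the sizes are $4+4$. In that case $|\Theta|=3$ by Step 1, and we take an element of $3$-power order which permutes $\Theta$ cyclically. The sum of $C$ lies in $D$, so it is zero. Then the two points of $C\cap E_0$ have sum in $\Q\tau$, which contradicts \eqref{all}.

\smallskip
\emph{Step 3.} By Steps 1 and 2 we have $j\geq3$, so we are in one of the cases (I)--(III). Congruences below are modulo $D$.

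In case (I), $|E|=2j+3$ and we may assume $1\leq|C_+|-|C_-|\leq3$. The line $M/D$ is spanned by $\tau$ and by the class $z$ of $C_+$, and $(|C_+|-|C_-|)z+|C_-|\tau\equiv0$. So there is a linear form $\ell$ vanishing on $D$ with $\ell(\tau)=1$, and it is negative on $C_+$ and positive on $C_-$. Some color $\sigma$ has $\ell(\sigma)<0$, and all its edges lie in $C_+$. Hence $2j\leq|C_+|\leq j+3$. It follows that $j=3$, $|C_+|=6$, $|C_-|=3$, and $C_+$ is centrally symmetric. Also $C_+=T-C_-$, where $T=\{\tau_1,\tau_2,\tau_3\}$. Comparing opposite edges, we see that the Minkowski sum $\conv T+\conv(-C_-)$ is centrally symmetric only if $C_-$ is a translate of $T$. But then $T-C_-$ has seven points, a contradiction.

In case (II), let $z$ be the class of the side with four points. As $E$ has sum zero, the four sides have classes $z$, $\tau-z$, $-4\tau-z$, $5\tau+z$ and sizes $4,3,2,1$. Here $z,\tau$ is a basis of $M/D$. A sum of two of these classes, if it is not $\tau$, determines the summands. So a color outside $\tau+D$ has at most two edges, a contradiction.

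In case (III), suppose that the small component has sides of size $2$. Summing $E$ gives $\tau\equiv0$. The sides have classes $\pm z,\pm z'$, with $z,z'$ independent, and again a color outside $D$ has at most two edges. So the small component consists of a point $w$ and the three points $\tau_i-w$. Write the hexagon as $\{\alpha_i\pm\beta\}$ and put $s=\sum\alpha_i=\frac12\sum\tau_i$. Summing $E$ gives $w=2s$. The five vectors
\[-\tau_1,\quad-\tau_2,\quad-\tau_3,\quad s+\beta,\quad s-\beta\]
have sum zero, and $E$ is the set of their pairwise sums. This is type $\ty L$.
\end{proof}

We collect the results on regular systems.

\begin{teo}\label{regular}
Every regular system has distinct elements and appears in Table \ref{tabla}. If $j\geq2$, then one of the following holds: $|\Theta|=2$ and the type is $\ty Q$ or $\ty R$; $|\Theta|=3$ and the type is $\ty P$, $\ty S$ or $\ty H$; $|\Theta|=5$ and the type is $\ty L$. If $j\geq2$ and $\dim M>k$, then $0\notin E$.
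\end{teo}

\begin{proof}
The list follows from Lemmas \ref{repeated}, \ref{quadratic}, \ref{plane}, \ref{slack} and \ref{tight}. By Lemma \ref{plane} we may assume $\dim M=3$ in type $\ty P$. Then $E$ contains only three parallelograms, so $|\Theta|=3$. The points $-\alpha_i$ are the points of $E$ which are not vertices of $\conv E$ in type $\ty S$, and they are its interior points in type $\ty H$. So $\Gal$ permutes them and $|\Theta|=3$. In type $\ty L$ the five vectors $-\alpha_i$ are the only ones which are sums of three disjoint pairs. All five are colors, since $\Theta$ has sum zero. Finally, for $j\geq2$ the inequality $\dim M>k$ can hold only in types $\ty R$ and $\ty P$, and there $0\notin E$.
\end{proof}

\subsection{Weakly regular systems}

\begin{prop}\label{irregular}
A weakly regular system satisfies $\dim M\leq k+1$. If $\dim M\geq k$, then either the system is regular, or $k=\dim M=2$ and
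\[E=\{\alpha_1,\alpha_1,\alpha_2,\alpha_2,\alpha_3,\alpha_3\},\qquad \textstyle\sum\alpha_i=0,\qquad\tau=-\alpha_1,\qquad E_0=\{\alpha_1,\alpha_1\}.\]
\end{prop}

\begin{proof}
We first show that $\dim M\leq|S|+1$. Take a color $\sigma\neq\tau$ and let $W=\spn\{\tau,\sigma\}$. If all paths are of kind (a), then $S$ and $\sigma$ span $M$. Otherwise there is a path of kind (b), and so $W\subset\spn S$. Two paths of kind (b), with ends $x,y$ and $x',y'$, give
\[(t'+1)(x+y)-(t+1)(x'+y')\in\Q\tau.\]
The coefficients of $\tau$ in the basis $S$ all have the same sign. So either the two pairs have an element of $S$ in common, or one of them is $\{\tau,\tau\}$. Since a path lies in $\pm x+W$ for any of its points $x$, the paths of kind (b) span at most one dimension modulo $W$. By symmetry, the same holds for kind (c). All other paths lie in $\spn S$, and the inequality follows.

Now let $\dim M\geq k$. Suppose that $E$ is a set. If $\tau\notin E_0$, the system is regular by Lemma \ref{repeated}. If $\tau\in E_0$, we add the element $0$ to $E$ and pair it with $\tau$. The new system is regular, has at least two pairs and contains $0$, and its remainder has $k-1<\dim M$ elements. This contradicts Theorem \ref{regular}.

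Suppose that $E$ has a repeated element. Lemma \ref{repeated} gives $2|S|\leq k\leq\dim M\leq|S|+1$. So $E_0=\{x,x\}$ with $x\in\Q\tau$, and $\dim M=2$. For any color $\sigma\neq\tau$, a path of kind (b) would force $E\subset\Q\tau$. Hence there are two paths of kind (a), and $\sigma\notin\Q\tau$. They have the same ends, so $E$ is twice the set
\[\{x+i\delta:0\leq i\leq t\}\cup\{\sigma-x-i\delta:0\leq i<t\},\qquad x=-t\tau.\]
The linear form with $\ell(\tau)=0$ and $\ell(\sigma)=1$ maps this set bijectively onto $\{-t,\dots,t\}$. The same description holds for every color $\sigma'\neq\tau$, so $\ell(\sigma')=\pm1$. Some $\sigma'$ has $\ell(\sigma')=-1$. Comparing the points where $\ell=-1$, we get $\sigma'=2x+\delta$. If $t\geq2$, the points where $\ell=-2$ give $2\sigma'-\tau-x=x+2\delta$, that is, $\tau=2x$, which is false. So $t=1$, and the set is $\{-\tau,-\sigma,\tau+\sigma\}$.
\end{proof}

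\section{Lattices in the associated LCS Lie groups}

\subsection{The classification}

The last system in Proposition \ref{irregular} leads to the only type which is not diagonalizable. We say that $\fa\ltimes_\rho\n$ is of \emph{type} $\ty P_0$ if $k=2$ and $\n_\C$ is a sum of three planes $V_1,V_2,V_3$ on which, in suitable bases,
\[\rho|_{V_i}=\begin{pmatrix}\alpha_i&\nu\\0&\alpha_i\end{pmatrix}.\]
Here the $\alpha_i$ are distinct with sum zero, and $\alpha_1,\nu$ is a basis of $\fa^*$. In this case we put $\tau=-\alpha_1$ and $j=2$.

\begin{teo}\label{main}
Let $G$ be a simply connected solvable Lie group of dimension at least $4$ with abelian nilradical. Suppose that $G$ has a non-resonant lattice, for instance that $G$ is completely solvable and has a lattice. Then $G$ admits a left invariant LCS structure if and only if $\g\cong\fa\ltimes\n$ and one of the following holds:
\begin{enumerate}
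\item[(i)] $\g$ is of type $\ty C(k)$;
\item[(ii)] the weights are distinct and are given by a row of Table \ref{tabla}, where $\tau$ is real and $E_0$ is a basis of $\fa_\C^*$;
\item[(iii)] $\g$ is of type $\ty P_0$.
\end{enumerate}
If an LCS structure has $\theta|_\n\neq0$, then {\rm(i)} holds. If $\theta|_\n=0$, then {\rm(ii)} or {\rm(iii)} holds with $\tau=-\theta$, the form $\omega|_\n$ has rank $2j$, and $\dim G=2k+2j$.
\end{teo}

\begin{proof}
By Proposition \ref{contact} it suffices to consider structures with $\theta|_\n=0$. By Lemma \ref{galois} and Proposition \ref{pairs}, the weights form a weakly regular system. Proposition \ref{irregular} gives
\[|E_0|\leq k\leq\dim M\leq|E_0|+1.\]
Since $|E_0|\equiv m\equiv k\pmod 2$, we get $|E_0|=k$, and the second part of that proposition applies.

Suppose that the system is regular. Then it is in Table \ref{tabla}, by Theorem \ref{regular}. The $k$ forms $x-\tau$, $x\in E_0$, are independent over $\C$, so $E_0$ is a basis of $\fa^*_\C$ by \eqref{sum}. If $0$ is a weight, it is not in $E_0$. So there is an eigenvector $v$ of weight $\tau$ such that $\omega(\cdot,v)$ is non-zero on the line $\n^0$. By \eqref{eq2} we have $\omega([\h,\h],v)=0$, and hence $[\h,\h]=0$. In either case \eqref{split} shows that (ii) holds.

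Suppose that the system is not regular. Then $0\notin E$ and $\g\cong\fa\ltimes\n$. Let $V_i$ be the generalized weight space of $\alpha_i$. We have $V_1=(\n_0)_\C$, and $\omega$ pairs $V_2$ and $V_3$ non-degenerately. Let $J(x)$ be the nilpotent part of $\rho(x)$, which is linear in $x$. It is not identically zero, since otherwise \eqref{eq2} would give $\omega(v,\cdot)\in\C\alpha_1$ for all $v\in V_1$.

The group $\Gal$ permutes the $\alpha_i$ transitively. Therefore the semisimple parts of the maps $e^{\rho(u)}$, $u\in U$, generate a cubic field $K$, which acts on $V_i$ through an embedding $\iota_i$. The maps $J(u)$, $u\in U$, are commuting nilpotent endomorphisms of the $K$-plane $\Lambda\otimes\Q$. So $J(u)=\nu(u)J(u_0)$ with $\nu(u)\in K$, for some $u_0$ with $J(u_0)\neq0$. By \eqref{eq1}, each $J(u)$ is skew for the pairing of $V_2$ and $V_3$. Comparing $u$ with $u_0$ gives $\iota_2(\nu(u))=\iota_3(\nu(u))$, so $\nu(u)\in\Q$. Thus $\nu$ extends to an element of $\fa^*$, and $\rho$ has the required form. If $\nu$ were a multiple of $\alpha_1$, then \eqref{eq2}, applied in turn to the two vectors of a Jordan basis, would again give $\omega(v,\cdot)\in\C\alpha_1$ for all $v\in V_1$. Hence (iii) holds.

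For the converse we use Lemma \ref{converse}. In case (ii), $E_0$ is the set of weights which have no partner with sum $\tau$, so it is stable under complex conjugation. Let $e^\lambda$ be dual to a basis of weight vectors. We take $\Omega=\sum e^\lambda\wedge e^\mu$, summed over the pairs, and $b=\sum_{x\in E_0}e^x$. The pairing defined by $b$ is non-degenerate, by the argument for \eqref{shift}. In case (iii), let $e_i^1,e_i^2$ be dual to the given basis of $V_i$. We take $\Omega=e_2^1\wedge e_3^2-e_2^2\wedge e_3^1$ and $b=e_1^1$.
\end{proof}

The series $\ty C(k)$, $\ty A(k)$, $\ty Q(k,t)$ and $\ty R(t)$ have dimensions $2k+2$, $2k+2$, $2k(t+1)$ and $4t+6$. The exceptional types $\ty P$, $\ty P_0$ and $\ty S$ have dimension $8$, while $\ty H$ and $\ty L$ have dimension $14$.

\begin{cor}\label{periods}
Let $G$ be as above, let $\Gamma$ be a non-resonant lattice, and let $(\omega,\theta)$ be an invariant LCS structure on $\Gamma\backslash G$.
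\begin{enumerate}
\item[(i)] If $\theta|_\n=0$, then the structure is not exact on $\Gamma\backslash G$, so it is of the second kind.
\item[(ii)] If $\omega|_\n$ has rank greater than $2$, then the exponentials of the periods of $\theta$ are units which generate a number field of degree $2$, $3$ or $5$. Degree $3$ occurs only in dimensions $8$ and $14$, and degree $5$ only in dimension $14$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) On the torus $\Lambda\backslash N$ the form $\theta$ vanishes, while $\omega$ restricts to a non-zero invariant form. Such a form is not exact.

(ii) If $\theta|_\n\neq0$, then $\n$ has an isotropic hyperplane and the rank is at most $2$. So $\theta|_\n=0$ and $j\geq2$. The periods are the numbers $\theta(u)$, $u\in U$, and the field generated by the values of $e^{\tau}$ on $U$ has degree $|\Theta|$. Now apply Theorem \ref{regular}, and note that $|\Theta|=3$ in type $\ty P_0$.
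\end{proof}

\subsection{Construction of lattices}

\begin{lema}\label{lattice}
Let $G=\fa\ltimes\R^m$, with a diagonal action and real weights. Suppose that $U\subset\fa$ is a lattice on which the characters $e^\lambda$, $\lambda\in E$, take values in algebraic units and form a Galois invariant multiset. Then $G$ has a lattice $U\ltimes\Lambda$.
\end{lema}

\begin{proof}
Split the multiset into Galois orbits. The values of one character in an orbit generate a totally real field $K$, whose embeddings correspond to the characters in that orbit. They embed $\mathcal O_K$ as a $U$-invariant lattice in the corresponding coordinate subspace. Let $\Lambda$ be the sum of these lattices.
\end{proof}

\begin{teo}\label{exist}
Each of the types $\ty C(k)$, $\ty A(k)$, $\ty Q(k,t)$, $\ty R(t)$, $\ty P$, $\ty P_0$, $\ty S$, $\ty H$ and $\ty L$ contains a completely solvable Lie group which has a lattice and a left invariant LCS structure.
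\end{teo}

\begin{proof}
For a totally real field $K$ of degree $d$, let $U_K$ be its group of totally positive units, and let $\alpha_1,\dots,\alpha_d$ be the logarithms of its embeddings. They have sum zero, and by Dirichlet's theorem any $d-1$ of them form a basis of $(U_K\otimes\R)^*$. Let $K'$ be a real quadratic field, and let $\pm\varepsilon$ be the corresponding forms on $U_{K'}$. We put $\fa=U\otimes\R$, with the following choices.
\begin{itemize}
\item For $\ty C(k)$, $\ty S$, $\ty H$ and $\ty L$, take $U=U_K$ with $d=k+1$, $3$, $3$ and $5$, respectively.
\item For $\ty A(k)$, take $d=k+2$ and a subgroup $U\subset U_K$ of rank $k$ on which the $\alpha_i$ are distinct and $\alpha_1,\dots,\alpha_k$ are independent.
\item For $\ty Q(k,t)$, take $d=k$, $U=U_K\times U_{K'}$ and $\tau=\varepsilon$.
\item For $\ty R(t)$, take $d=2$, $U=U_K\times U_{K'}$, $\beta=\beta'=\alpha_1$ and $\tau=2\varepsilon$.
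\item For $\ty P$, take $d=3$, $U=\langle u\rangle\times U_{K'}$ with $1\neq u\in U_K$, and $\beta=\varepsilon$.
\end{itemize}
In each case the weights are integer combinations of the $\alpha_i$ and $\varepsilon$. Their set is preserved by all permutations of the $\alpha_i$ and by $\varepsilon\mapsto-\varepsilon$. So Lemma \ref{lattice} provides a lattice. The weights are distinct and span $\fa^*$, so the nilradical is $\R^m$. For the rows of Table \ref{tabla}, $E_0$ is a basis of $\fa^*$.

For $\ty P_0$, take $d=3$, $U=U_K$ and a non-zero homomorphism $\nu\colon U\to\Z$. Let $u\in U$ act on $\mathcal O_K\oplus\mathcal O_K$ by $(a,b)\mapsto(ua+\nu(u)ub,\,ub)$. This action extends to $\fa$ in the required form. The form $\alpha_1$ is injective on $U$ and $\nu$ is not, so they are independent.

In all cases the LCS structure is given by Theorem \ref{main}.
\end{proof}

\begin{rems}
(i) Type $\ty C(k)$ corresponds to products of a circle with contact solvmanifolds built from number fields, as in \cite{MNW}. Type $\ty A(k)$ contains the groups of the Inoue surfaces of type $S^0$ and of the Oeljeklaus--Toma manifolds with one complex place. The LCS solvmanifolds of dimension at least $6$ constructed in \cite{AO} are of type $\ty Q(1,t)$.

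(ii) Non-resonance cannot be dropped from Theorem \ref{main}. Take $K$, $U$ and $\nu$ as for $\ty P_0$, and let $\fa$ act semisimply on $\R^6$ with weights $\alpha_1\pm2\pi i\nu,\alpha_2,\alpha_2,\alpha_3,\alpha_3$. Then $U$ preserves $\mathcal O_K\oplus\mathcal O_K$, and Lemma \ref{converse} gives an LCS structure with $\tau=-\alpha_1$. This group is not in the list.
\end{rems}

\begin{ejemplo}
Let $u>1$ be a unit in a cubic field $K\subset\R$ with one complex place, and let $u'>1$ be a totally positive unit in a real quadratic field $K'$. The field $KK'$ has two real and two complex places, and $U=\langle u,u'\rangle$ defines an Oeljeklaus--Toma manifold of complex dimension $4$. By \cite{Kas} it is a solvmanifold whose weights are logarithms of the six embeddings on $U$. These can be chosen of the form $\alpha_i\pm\beta$, with $\alpha_1$ and $\beta$ real. This is type $\ty P$, so the manifold has a non-exact invariant LCS structure. By \cite{DV} it has no LCK metric.
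\end{ejemplo}

\end{document}
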